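\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{mathpazo,amsmath,amssymb,amsthm,mathtools,bm,enumerate}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\let\leq=\leqslant
\let\geq=\geqslant
\newcommand{\A}{\boldsymbol{A}}
\newcommand{\B}{\boldsymbol{B}}
\newcommand{\CC}{\boldsymbol{C}}
\newcommand{\D}{\boldsymbol{D}}
\newcommand{\TT}{\boldsymbol{T}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\VVV}{\mathbb{V}}
\newcommand{\HHH}{\mathbb{H}}
\newcommand{\SSS}{\mathbb{S}}
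\newcommand{\PPP}{\mathbb{P}}
\newcommand{\Con}{\mathsf{Con}}
\newcommand{\Ker}{\mathsf{Ker}}

\begin{document}

\title{Membership in finitely generated congruence modular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The \emph{finite membership problem} of a variety asks whether a given finite algebra belongs to it. This problem is shown to be solvable in polynomial time for every finitely generated congruence modular variety of finite signature, finitely based or not. More generally, the largest quotient of a finite algebra that lies in such a variety can be computed in polynomial time, which settles the congruence modular case of a question of Barto and Mottet. Moreover, each $n$-element member of the variety is a homomorphic image of a subalgebra of a power of the generator whose exponent is polynomial in $n$.
\end{abstract}

\maketitle

\section{Introduction}

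Let $\A$ be a finite algebra of finite signature and $\VVV(\A)$ the variety it generates. The \emph{finite membership problem} of $\VVV(\A)$ is to decide, given the operation tables of a finite algebra $\B$, whether $\B$ satisfies every equation valid in $\A$. The algebra $\A$ is fixed and is not part of the input. The problem is always decidable \cite{Ka52}, because for an $n$-element algebra $\B$ we have
\begin{equation}\label{Eq : Birkhoff}
\B \in \VVV(\A) \,\,\text{ if and only if }\,\, \B \in \HHH\SSS(\A^m), \quad \text{where } m = |A|^n.
\end{equation}

The resulting algorithm takes doubly exponential time \cite{BS00}, and in general one cannot do better. Sz\'ekely found a finite algebra for which the problem is NP-complete \cite{Sz02}, Jackson and McKenzie a finite semigroup for which it is NP-hard \cite{JM06}, and Kozik a finite algebra for which it is 2EXPTIME-complete \cite{Ko09}. The least exponent that can be used in \eqref{Eq : Birkhoff} may also grow exponentially \cite{Ko07}.

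The main source of tractable cases is the existence of a finite equational basis, as a fixed equation can be tested in polynomial time. The classical finite basis theorems concern \emph{congruence modular} varieties. They cover the varieties generated by a finite group \cite{OP64} or a finite associative ring \cite{Kr73,Lv73}, the finitely generated congruence distributive varieties \cite{Ba77}, and the finitely generated residually small congruence modular varieties \cite{Mc87}. However, congruence modularity does not guarantee a finite basis: there are finite nonassociative rings \cite{Po76}, finite loops \cite{VL79}, and finite pointed groups \cite{Br82} without one. To our knowledge, it has remained open whether the finite membership problem of a finitely generated congruence modular variety can be hard, even in the presence of a Maltsev term.

Barto and Mottet raised a more demanding problem \cite[Sec.\ 2.3]{BM23}. They asked for which $\A$ one can compute in polynomial time the least congruence $\alpha$ of a given finite algebra $\B$ such that $\B/\alpha \in \VVV(\A)$. As they point out, the question is of interest only when $\A$ is not finitely based.

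We solve both problems for congruence modular varieties. \emph{If $\VVV(\A)$ is congruence modular, then $\alpha$ can be computed in polynomial time, and so the finite membership problem of $\VVV(\A)$ is in $\mathrm{P}$} (Theorem \ref{Thm : main}). Under the same assumption, \emph{the exponent in \eqref{Eq : Birkhoff} can be replaced by a polynomial in $n$} (Theorem \ref{Thm : exponent}). These results apply to every finite algebra of finite signature with a group or quasigroup reduct, including the three nonfinitely based examples above. We do not attempt to answer the question of Barto and Mottet outside the congruence modular case.

The algorithm consists of linear algebra over prime fields, and most of the work goes into its correctness. We first show that the classes of every congruence of a finite subpower of $\A$ are separated by polynomials of bounded degree in the coordinates (Theorem \ref{Thm : degree}). This relies on the description of minimal sets by Hobby and McKenzie \cite{HM88} and on Jennings' Theorem \cite{Je41}. A free algebra has exponentially many coordinates, so we then need to show that polynomially many of them suffice and that these can be read off from the input (Theorem \ref{Thm : few}). For this we prove a uniformity theorem on linear functors on finite sets (Theorem \ref{Thm : width}).

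The latter proof uses the noetherianity theorem of Sam and Snowden \cite{SS17}. A dual chain condition, for clonoids, was obtained by Aichinger and Mayr \cite{AM16} with the methods of \cite{AMM14} and applied to the subvarieties of $\VVV(\A)$. Noetherianity shows that the linear relations we need are sums of substitution instances of finitely many basic ones, but there are exponentially many such instances. The additional content of Theorem \ref{Thm : width} is that it specifies a small set of instances that is enough.

\section{Varieties and minimal sets}

All algebras have a common finite signature. We write $\HHH$, $\SSS$, and $\PPP$ for closure under homomorphic images, subalgebras, and direct products, and $\Con(\B)$ for the congruence lattice of $\B$; see \cite{BuSa81} for background. A \emph{basic translation} of $\B$ is a map
\[
x \mapsto f(b_1, \dots, b_{j-1}, x, b_{j+1}, \dots, b_r),
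\]
where $f$ is a basic operation. The elements $b_i$ are its \emph{parameters}. An equivalence relation is a congruence iff the basic translations preserve it.

Throughout the paper $\A$ is a finite algebra of size $a \geq 2$, our results being obvious when $\A$ is trivial. For a finite set $X$, let $\TT(X)$ be the free algebra of $\VVV(\A)$ over $X$. We regard it as the subalgebra of $\A^{A^X}$ generated by the projections, and allow it to be empty when $X$ is. Every map $\sigma \colon X \to Y$ extends uniquely to a homomorphism $\TT(\sigma) \colon \TT(X) \to \TT(Y)$.

A variety is \emph{congruence modular} when the congruence lattices of its members are modular. In such a variety the commutator $[\theta, \phi]$ is monotone, distributes over joins in each argument, and is contained in $\theta \cap \phi$ \cite{FM87}. From tame congruence theory we need the following.

\begin{Theorem}[Hobby and McKenzie]\label{Thm : HM}
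Let $\B$ be a finite member of a congruence modular variety, let $\beta$ cover $\alpha$ in $\Con(\B)$ with $[\beta, \beta] \subseteq \alpha$, and let $\langle b, b' \rangle \in \beta - \alpha$. Then there are a set $U \subseteq B$ and polynomial operations $e(x)$ and $m(x,y,z)$ of $\B$ such that:
\begin{enumerate}[\normalfont (i)]
\item $e[B] = U$ and $\langle e(b), e(b') \rangle \notin \alpha$;
\item $U$ is closed under $m$, and $m(x,y,y) = x = m(y,y,x)$ for all $x, y \in U$;
\item $U$ can be identified with $\FF_q^k$, for a finite field $\FF_q$, so that the $j$-th entry of $m(x,y,z)$ is the sum of a linear form in $x_j, y_j, z_j$ and a function of the first $j-1$ entries of $x$, $y$, and $z$.
\end{enumerate}
\end{Theorem}

Here $U$ is any $\langle \alpha, \beta \rangle$-minimal set and (i) is part of \cite[Thm.\ 2.8]{HM88}. By \cite[Thms.\ 5.7 \& 8.5]{HM88} the type of $\langle \alpha, \beta \rangle$ is $\mathbf{2}$ and $U$ has empty tail. The algebra induced on $U$ is therefore Maltsev and E-minimal of type $\mathbf{2}$ \cite[Thm.\ 4.31]{HM88}, and (iii) comes from the description of these algebras in \cite[Thm.\ 13.9]{HM88}.

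A permutation $g$ of $\FF_q^k$ is \emph{unitriangular} when $(gx)_j - x_j$ depends only on $x_1, \dots, x_{j-1}$ for each $j$. These permutations form a group whose order is a power of $q$. When $q = p$ is prime, they form a Sylow $p$-subgroup of the symmetric group on $\FF_p^k$.

\begin{Corollary}\label{Cor : p-group}
In Theorem \ref{Thm : HM} there are a prime $p$ and a transitive $p$-group of permutations of $U$, each of which is the restriction of a unary polynomial of $\B$.
\end{Corollary}

\begin{proof}
Since $m(x,y,y) = x$, the coefficient of $x_j$ in (iii) is $1$. Hence the maps $x \mapsto m(x,y,z)$ with $y, z \in U$ are unitriangular, and they generate a $p$-group, where $p$ is the characteristic of $\FF_q$. This group is transitive because $m(y,y,z) = z$. As it is finite, each of its elements is a composition of generators.
\end{proof}

Given a field $\FF$ and a finite set $U$, we write $\FF[U]$ for the vector space with basis $U$ and $\FF^U$ for the space of functions $U \to \FF$. Such functions are extended linearly to $\FF[U]$ without change of notation.

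\section{Functions of bounded degree}

\begin{Definition}
Let $U$ be a subset of a finite product of finite sets. A function $h \colon U \to \FF$ has \emph{degree} $\leq d$ when it is a sum of functions each of which depends on at most $d$ coordinates.
\end{Definition}

Equivalently, $h$ is a linear combination of products of at most $d$ functions of a single coordinate. In this section we prove that such functions detect all the quotients of subpowers of $\A$.

\begin{Theorem}\label{Thm : degree}
Suppose that $\VVV(\A)$ is congruence modular. Let $\B \leq \A^I$ with $I$ finite, $\theta \in \Con(\B)$, and $b, b' \in B$ with $\langle b, b' \rangle \notin \theta$. Then there are a prime $p \leq a$ and a function $h \colon B \to \FF_p$ of degree $\leq (a+1)^a$ that is constant on the classes of $\theta$ and satisfies $h(b) \ne h(b')$.
\end{Theorem}

We need two lemmas on $p$-groups. Let $G$ be a finite $p$-group and $\omega$ the augmentation ideal of the group algebra $\FF_p[G]$. The ideal $\omega$ is nilpotent. The sets $G_k \coloneqq G \cap (1 + \omega^k)$, for $k \geq 1$, are normal subgroups, and $g \mapsto g - 1$ embeds $G_k/G_{k+1}$ into the additive group $\omega^k/\omega^{k+1}$. The \emph{weight} of $g \neq 1$ is the greatest $k$ such that $g \in G_k$.

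\begin{Theorem}[Jennings]\label{Thm : Jennings}
Let $g_1, \dots, g_n \in G - \{1\}$, listed in any order, have weights $w_1, \dots, w_n$. Suppose that for each $k$ those of weight $k$ give a basis of $G_k/G_{k+1}$. Then the monomials
\[
(g_1 - 1)^{t_1} \cdots (g_n - 1)^{t_n} \qquad (0 \leq t_i < p)
\]
form a basis of $\FF_p[G]$, and those with $\sum_i t_i w_i \geq k$ form a basis of $\omega^k$.
\end{Theorem}

See \cite{Je41}. That the order is immaterial follows from the Poincar\'e--Birkhoff--Witt Theorem, since the graded algebra of $\FF_p[G]$ is the restricted enveloping algebra of $\bigoplus_k G_k/G_{k+1}$ \cite{Qu68}.

\begin{Lemma}\label{Lem : cosets}
Suppose that $G_a = \{1\}$. For every subgroup $H$ of $G$ and $g \in G - H$ there is $\lambda \colon G \to \FF_p$ that vanishes on $\omega^a$, is constant on the left cosets of $H$, and satisfies $\lambda(g) \neq \lambda(1)$.
\end{Lemma}

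\begin{proof}
For each $k$ choose elements of $H \cap G_k$ giving a basis of the image of $H \cap G_k$ in $G_k/G_{k+1}$. There are $\log_p |H|$ of them in total. Extend them to a list $g_1, \dots, g_n$ as in Theorem \ref{Thm : Jennings} in which they come last, as $g_{l+1}, \dots, g_n$. The monomials with $t_i \neq 0$ for some $i > l$ lie in the kernel of the natural map $\FF_p[G] \to \FF_p[G/H]$. Their number is $|G| - |G:H|$, so they form a basis of this kernel.

We may assume that the weight $w$ of $g$ is the greatest among those of the elements of $gH$. Notice that $w < a$. By the choice of $g$, its image in $G_w/G_{w+1}$ is not in the image of $H \cap G_w$. Therefore some $g_i - 1$ with $i \leq l$ and $w_i = w$ has a nonzero coefficient in the expansion of $g - 1$. The linear functional $\lambda$ that extracts this coefficient has the required properties.
\end{proof}

\begin{Lemma}\label{Lem : orbit}
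Let $G$ act on finitely many sets $U_i$ of size $\leq a$, and let $U$ be an orbit of $G$ in $\prod_i U_i$. Every $h \colon U \to \FF_p$ that vanishes on $\omega^a \FF_p[U]$ has degree $\leq (a+1)^a$.
\end{Lemma}

\begin{proof}
Let $\mathcal{H}$ be the space of these functions $h$. Since $\omega^a$ is an ideal, $\mathcal{H}$ contains $z \mapsto h(\gamma z)$ whenever $h \in \mathcal{H}$ and $\gamma \in \FF_p[G]$. It also contains all the functions of a single coordinate, because $\omega^a$ annihilates every module of dimension $\leq a$.

We may assume that $U$ projects onto each $U_i$, so that $G$ is transitive on $U_i$. By Sylow's Theorem we can identify $U_i$ with some $\FF_p^{k_i}$, where $k_i \leq a$, so that $G$ acts by unitriangular permutations. After a translation, the tuple $0$ belongs to $U$. For $z \in U$ let $z^{(j)}$ be the vector formed by the $j$-th entries of those $z_i$ for which $k_i \geq j$, and put
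\[
U^j \coloneqq \{ z \in U : z^{(1)}, \dots, z^{(j)} \text{ are zero} \}.
\]
Thus $U^0 = U$ and $U^a = \{0\}$. We claim that if all the members of $\mathcal{H}$ have degree $\leq d$ on $U^{j+1}$, then they have degree $\leq a(d+1)$ on $U^j$. The lemma follows by downward induction on $j$, starting from $d = 0$.

The set $U^j$ is a class of a $G$-invariant equivalence relation, so its setwise stabilizer $K$ is transitive on it. For $g \in K$ and $z \in U^j$, unitriangularity gives $(gz)^{(j+1)} = z^{(j+1)} + (g0)^{(j+1)}$. Hence $g \mapsto (g0)^{(j+1)}$ is a homomorphism from $K$ onto $\{ z^{(j+1)} : z \in U^j \}$, which is therefore a vector space over $\FF_p$. Choose $g_1, \dots, g_n \in K$ mapping to a basis. Let $\ell_1(z), \dots, \ell_n(z) \in \{0, \dots, p-1\}$ be the coordinates of $z^{(j+1)}$ in this basis; as functions $U^j \to \FF_p$ they have degree $\leq 1$. Define
\[
s(z) \coloneqq g_1^{\ell_1(z)} \cdots g_n^{\ell_n(z)} \,\,\text{ and }\,\, r(z) \coloneqq s(z)^{-1} z \in U^{j+1}.
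\]

For $0 \leq \ell < p$ we have $g^\ell = \sum_{t < p} \binom{\ell}{t}(g-1)^t$, where $\binom{\ell}{t}$ is a polynomial of degree $t$ in $\ell$ over $\FF_p$. Apply this to each $g_k$ and each $g_k^{-1}$, and expand. We obtain functions $Q_\nu \colon U^j \to \FF_p$ of degree $\leq a - 1$ and elements $\gamma_\nu, \gamma_\nu' \in \FF_p[G]$, independent of $z$, such that
\[
s(z) \equiv \sum_\nu Q_\nu(z) \gamma_\nu \,\,\text{ and }\,\, s(z)^{-1} \equiv \sum_\nu Q_\nu(z) \gamma'_\nu \pmod{\omega^a}.
\]
If $u$ is a function of a single coordinate, then $u(r(z)) = \sum_\nu Q_\nu(z) u(\gamma'_\nu z)$. Each $u(\gamma'_\nu z)$ depends only on that coordinate of $z$, so $u \circ r$ has degree $\leq a$. Consequently, composition with $r$ takes functions of degree $\leq d$ on $U^{j+1}$ to functions of degree $\leq ad$ on $U^j$. Finally, for $h \in \mathcal{H}$ and $z \in U^j$,
\[
h(z) = h(s(z) r(z)) = \sum_\nu Q_\nu(z) \, h(\gamma_\nu r(z)).
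\]
The functions $y \mapsto h(\gamma_\nu y)$ belong to $\mathcal{H}$. Hence the right hand side has degree $\leq a + ad$, as claimed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm : degree}]
Let $\alpha$ be maximal among the congruences that contain $\theta$ and omit $\langle b, b' \rangle$. The congruence $\beta$ generated by $\alpha$ and $\langle b, b' \rangle$ is then the least one strictly above $\alpha$.

Suppose first that $[\beta, \beta] \nsubseteq \alpha$. If two congruences $\eta, \eta'$ are not contained in $\alpha$, neither is $\eta \cap \eta'$, because
\[
[\beta, \beta] \subseteq [\alpha \vee \eta, \alpha \vee \eta'] \subseteq \alpha \vee (\eta \cap \eta').
\]
The finitely many projection kernels intersect to the identity, so one of them is contained in $\alpha$. The characteristic function $B \to \FF_2$ of $b/\alpha$ thus has degree $\leq 1$, and we are done.

Now suppose that $[\beta, \beta] \subseteq \alpha$. Take $U$ and $e$ as in Theorem \ref{Thm : HM}, and let $G$ be the $p$-group of Corollary \ref{Cor : p-group}. Polynomials of $\B$ act coordinatewise. Therefore $G$ acts transitively on each projection $U_i \subseteq A$ of $U$, and $U$ is an orbit in $\prod_i U_i$. Some $U_i$ has more than one element, whence $p \leq a$. Since $\omega^a$ annihilates each $\FF_p[U_i]$, the group $G_a$ acts trivially on $U$, that is, $G_a = \{1\}$.

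The restriction of $\alpha$ to $U$ is $G$-invariant. Let $H$ be the stabilizer of the class of $x \coloneqq e(b)$, and choose $g \in G$ with $gx = e(b')$. Then $g \notin H$, and Lemma \ref{Lem : cosets} provides a function $\lambda$. Two elements $kx$ and $k'x$ of $U$ are related by $\alpha$ iff $kH = k'H$. So the rule $h_0(kx) \coloneqq \lambda(k)$ defines a function $h_0 \colon U \to \FF_p$ that is constant on the classes of $\alpha$ and separates $e(b)$ from $e(b')$. It vanishes on $\omega^a \FF_p[U] = \omega^a x$, and hence has degree $\leq (a+1)^a$ by Lemma \ref{Lem : orbit}. As $e$ acts coordinatewise and preserves $\alpha$, we can take $h \coloneqq h_0 \circ e$.
\end{proof}

\section{Functors on finite sets}

Fix a field $\FF$. In this section a \emph{functor} $M$ is a contravariant functor from finite sets to finite-dimensional vector spaces over $\FF$. Thus each map $\sigma \colon X \to Y$ induces a linear map $\sigma^* \colon M(Y) \to M(X)$. \emph{Morphisms} are natural transformations. Subfunctors, quotients, direct sums, and tensor products are formed pointwise. For a finite set $Y$ let
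\[
P_Y(X) \coloneqq \FF[Y^X] = \FF[Y]^{\otimes X}, \qquad \sigma^* u \coloneqq u \circ \sigma.
\]
By Yoneda's Lemma, each $m \in M(Y)$ corresponds to a morphism $\hat m \colon P_Y \to M$, given by $\hat m(u) = u^* m$, and $P_Y$ is projective. We call a finite direct sum of functors $P_Y$ \emph{free}, and a quotient of a free functor \emph{finitely generated}.

\begin{Theorem}[Sam and Snowden]\label{Thm : noetherian}
Subfunctors of finitely generated functors are finitely generated.
\end{Theorem}

This is proved in \cite[Sec.\ 8.1]{SS17} for the category of nonempty finite sets and surjections. The version above follows because the restriction of $P_Y$ to that category is generated by the inclusions of the nonempty subsets of $Y$.

\begin{Definition}
A \emph{frame} is a finite linearly ordered set $X$ with a family $\Psi$ of subsets that contains all the initial segments. A map $\sigma \colon X \to Y$ has \emph{width} $\leq c$ when there are at most $c$ members of $\Psi$ such that $\sigma(x)$ depends only on which of them contain $x$. For a functor $M$ we put
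\[
M_c(X) \coloneqq \sum \{ \sigma^* M(Y) : Y \text{ is finite and } \sigma \colon X \to Y \text{ has width} \leq c \},
\]
and say that the elements of $M_c(X)$ have \emph{width} $\leq c$ in $M$.
\end{Definition}

The following properties are immediate and will be used freely. Morphisms do not increase width, and a surjective morphism $M \to N$ maps $M_c(X)$ onto $N_c(X)$. An element of $P_Y(X)$ has width $\leq c$ iff all the maps occurring in it do. The tensor product of elements of widths $\leq c$ and $\leq c'$ has width $\leq c + c'$. The characteristic function of a singleton has width $\leq 2$.

Our goal is to compare width in a functor with width in a subfunctor.

\begin{Theorem}\label{Thm : width}
Let $N$ be a subfunctor of $M$. For every $c$ there is $c'$ such that in every frame
\[
N(X) \cap M_c(X) \subseteq N_{c'}(X).
\]
\end{Theorem}

\begin{Example}
Write $[Z]$ for the basis element of $P_{\{0,1\}}(X)$ corresponding to $Z \subseteq X$. Let $N$ be the kernel of the morphism that sends $[Z]$ to the characteristic function of $Z$ in $\FF^X$. For $Z \in \Psi$, the element
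\[
[Z] - [\emptyset] - \sum_{x \in Z} [\{x\}] = \sum_{x \in Z} \big( [\{y \in Z : y \leq x\}] - [\{y \in Z : y < x\}] - [\{x\}] \big)
\]
lies in $N(X)$. The left hand side shows that it has width $\leq 2$ in $P_{\{0,1\}}$, and the right hand side that it has width $\leq 3$ in $N$. This illustrates the role of the initial segments. \qed
\end{Example}

We begin by restating the problem homologically. Fix a sequence of frames $X_0, X_1, \dots$ in which every frame occurs, up to isomorphism, infinitely often. Let
\[
M^\infty \coloneqq \prod_i M(X_i), \qquad M^{\mathrm{b}} \coloneqq \bigcup_c \prod_i M_c(X_i), \qquad \Gamma M \coloneqq M^\infty / M^{\mathrm{b}}.
\]
These constructions are additive, the first is exact, and the second preserves surjections. Hence $\Gamma$ is right exact. By Theorem \ref{Thm : noetherian} the finitely generated functors form an abelian category with enough projectives, so $\Gamma$ has left derived functors $\Gamma_j$ on it. We call a finitely generated functor $M$ \emph{acyclic} when $\Gamma_j M = 0$ for all $j \geq 1$. By the long exact sequence, extensions of acyclic functors are acyclic, and so are kernels of surjections between acyclic functors.

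If $Q_\bullet \to M$ is any resolution by finitely generated projectives, then $Q_\bullet^\infty$ is exact in positive degrees. It follows that
\[
\Gamma_{j+1} M \cong (Q_j^{\mathrm{b}} \cap \partial Q_{j+1}^\infty) / \partial Q_{j+1}^{\mathrm{b}} \quad \text{for } j \geq 0.
\]
As every frame is repeated infinitely often, $M$ is acyclic iff the following holds:
\begin{enumerate}
\item[$(*)$] for all $j$ and $c$ there is $c'$ such that, in every frame, every boundary of width $\leq c$ in $Q_j(X)$ is the boundary of an element of width $\leq c'$.
\end{enumerate}

We will show that all finitely generated functors are acyclic, beginning with two graded cases. Let $\Omega$ be a finite set. An \emph{$\Omega$-grading} of $M$ is a family of decompositions
\[
M(X) = \bigoplus_{w \in \Omega^X} M(X, w) \,\,\text{ such that }\,\, \sigma^* M(Y, w) \subseteq M(X, w \circ \sigma) \text{ for all } \sigma \colon X \to Y.
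\]
For distinct $x, x' \in X$ let $\Delta_{x,x'} \coloneqq 1 - \sigma^*$, where $\sigma \colon X \to X$ sends $x$ to $x'$ and fixes the other points. We say that $M$ has \emph{order} $< k$ when $\Delta_{x_1,x_1'} \cdots \Delta_{x_k,x_k'}$ annihilates $M(X,w)$ whenever the $2k$ points $x_i, x_i'$ are distinct and $w(x_i) = w(x_i')$ for each $i$. This is a variant of the notion of a polynomial functor \cite{EM54}.

\begin{Lemma}\label{Lem : graded}
Every finitely generated $\Omega$-graded functor $M$ of finite order is acyclic.
\end{Lemma}

\begin{proof}
Let $M$ have order $< k$. We argue by induction on $k$. If $k = 0$, then $M = 0$, so let $k \geq 1$. Each map $v \colon Y \to \Omega$ grades $P_Y$, by placing $u \in Y^X$ in the component $v \circ u$. Choosing homogeneous generators repeatedly, we obtain a graded free resolution $Q_\bullet \to M$.

Consider a finite set $Z$, a map $\tau \colon Z \to \Omega$, and distinct $t, t' \in Z$ with $\tau(t) = \tau(t')$. For a graded functor $N$ define
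\[
N^\tau(X) \coloneqq \bigoplus_{w \in \Omega^X} N(X \sqcup Z, w \sqcup \tau).
\]
This construction is exact, and $P_Y^\tau$ is a finite direct sum of copies of $P_Y$, indexed by the possible restrictions to $Z$. Furthermore, $\Delta_{t,t'}$ is an idempotent endomorphism of $N^\tau$, natural in $N$. Let $\Delta N$ be its image. Then $\Delta Q_\bullet \to \Delta M$ is a resolution by finitely generated projectives, and $\Delta M$ is graded of order $< k-1$. By the inductive hypothesis $\Delta Q_\bullet$ satisfies $(*)$.

We verify $(*)$ for $Q_\bullet$. Fix $j$ and $c$. Up to isomorphism there are finitely many $\langle Z, \tau, t, t' \rangle$ with $|Z| \leq |\Omega| + 1$. Let $c''$ witness $(*)$ for $j$ and $c+1$ in all the corresponding resolutions $\Delta Q_\bullet$. Let $X = \{1, \dots, n\}$ be a frame and $z = \partial y \in Q_j(X)$ a boundary of width $\leq c$. The homogeneous components of $z$ are boundaries of width $\leq c$. We may thus assume that $z \neq 0$ and that $y$ and $z$ lie in the components of some $w \in \Omega^X$. Every map $u$ occurring in $z$ has width $\leq c$, and $w$ factors through $u$.

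Let $\mu(x)$ be the least $x' \in X$ with $w(x') = w(x)$. For $0 \leq t \leq n$ put
\[
\sigma_t(x) \coloneqq \begin{cases} x & \text{if } x \leq t; \\ \mu(x) & \text{otherwise,} \end{cases} \qquad z_t \coloneqq \sigma_t^* z = \partial (\sigma_t^* y).
\]
We have $w \circ \sigma_t = w$. Moreover, for each $u$ occurring in $z$, the value $u(\sigma_t(x))$ depends only on $u(x)$ and on whether $x \leq t$. So $z_t$ has width $\leq c+1$. Now
\[
z = z_0 + \sum_{t=1}^n (z_t - z_{t-1}),
\]
and it is enough to treat each summand. The first is the boundary of $\mu^* y$, which has width $\leq c$ because $\mu$ factors through $w$. If $\mu(t) = t$, then $z_t = z_{t-1}$.

Otherwise, let $t' \coloneqq \mu(t)$, $Z \coloneqq \mu[X] \cup \{t\}$, and $\tau \coloneqq w{\upharpoonright}_Z$. Make $X - Z$ a frame by restricting the order and the members of $\Psi$. Then $z_t - z_{t-1} = \Delta_{t,t'} z_t$ is a boundary of width $\leq c + 1$ in $\Delta Q_j(X - Z)$. It is therefore the boundary of some $y_t$ of width $\leq c''$ in $\Delta Q_{j+1}(X - Z)$. Viewed in $Q_{j+1}(X)$, the element $y_t$ is a combination of maps whose restrictions to $X - Z$ have width $\leq c''$. These maps have width $\leq c'' + 2|Z|$ on $X$. Hence $c' \coloneqq c + c'' + 2|\Omega| + 2$ witnesses $(*)$.
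\end{proof}

Let $r \geq 1$. An \emph{$r$-partition grading} of $M$ is a family of decompositions $M(X) = \bigoplus_\rho M(X, \rho)$, indexed by the equivalence relations $\rho$ on $X$, such that $\sigma^* M(Y, \rho) \subseteq M(X, \sigma^{-1}\rho)$ for all $\sigma \colon X \to Y$, and $M(X, \rho) = 0$ unless $\rho$ has exactly $r$ classes. Order is defined as before, with $\langle x_i, x_i' \rangle \in \rho$ in place of $w(x_i) = w(x_i')$.

\begin{Lemma}\label{Lem : partition}
Every finitely generated $r$-partition graded functor $M$ of finite order is acyclic.
\end{Lemma}

\begin{proof}
Let $\Omega \coloneqq \{1, \dots, r\}$ and define an $\Omega$-graded functor $L$ by $L(X, w) \coloneqq M(X, \Ker(w))$. It has finite order. It is generated by the copies of finitely many homogeneous generators of $M$, one for each labelling of the classes by $\Omega$. So $L$ is acyclic by Lemma \ref{Lem : graded}. Let $N$ be the kernel of the surjection $\varepsilon \colon L \to M$ that forgets the labelling. Then $N$ is again finitely generated, $r$-partition graded, and of finite order. Also,
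\[
\Gamma_1 M \cong \Ker(\Gamma N \to \Gamma L) \,\,\text{ and }\,\, \Gamma_{j+1} M \cong \Gamma_j N \text{ for } j \geq 1.
\]
By induction on $j$, simultaneously for all $M$ as in the statement, it suffices to show that $\Gamma_1 M = 0$. We do so by proving that $N(X) \cap L_c(X) \subseteq N_c(X)$ in every frame.

For each equivalence relation $\rho$ on $X$ with $r$ classes choose $w_\rho \in \Omega^X$ with kernel $\rho$. Then $\varepsilon$ is injective on $L' \coloneqq \bigoplus_\rho L(X, w_\rho)$. Write a given $v \in N(X) \cap L_c(X)$ as a sum of nonzero terms $\sigma_i^* m_i$, where $\sigma_i \colon X \to Y_i$ has width $\leq c$ and $m_i \in L(Y_i, w_i)$. Each $w_i \circ \sigma_i$ is surjective, so there is a permutation $g_i$ of $\Omega$ such that $g_i \circ w_i \circ \sigma_i$ is one of the maps $w_\rho$. Let $m_i'$ be the copy of $m_i$ in $L(Y_i, g_i \circ w_i)$. The element $\sum_i \sigma_i^* m_i'$ lies in $L'$ and has the same image under $\varepsilon$ as $v$, so it is zero. Thus $v = \sum_i \sigma_i^*(m_i - m_i')$, where $m_i - m_i' \in N(Y_i)$.
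\end{proof}

To reduce the general case to Lemma \ref{Lem : partition}, we use a statement of Artin--Rees type. Let $V_1, \dots, V_t$ be subspaces of a finite-dimensional space $W$. Denote by $\langle V_1, \dots, V_t \rangle_X$ the subspace of $W^{\otimes X}$ spanned by the pure tensors $\bigotimes_x \xi_x$ for which there are distinct $x_1, \dots, x_t \in X$ with $\xi_{x_i} \in V_i$ for each $i$. When the list consists of $k$ copies of $V$, we write $\langle V^k \rangle_X$.

\begin{Lemma}\label{Lem : AR}
There is $l$ such that $\bigcap_{i \leq t} \langle V_i^l \rangle_X \subseteq \langle V_1, \dots, V_t \rangle_X$ for every finite set $X$.
\end{Lemma}

\begin{proof}
We may take $X = \{1, \dots, n\}$. Put $J_n \coloneqq \langle V_1, \dots, V_{t-1} \rangle_X$. By induction on $t$, it suffices to find $l$, independent of $n$, with $J_n \cap \langle V_t^l \rangle_X \subseteq \langle V_1, \dots, V_t \rangle_X$. The argument is the usual one for Gr\"obner bases.

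Choose a basis of $W$ containing a basis of $V_t$, and call the members of the latter \emph{special}. The words of length $n$ form a basis of $W^{\otimes X}$, and those with at least $l$ special letters span $\langle V_t^l \rangle_X$. Order the words of each length first by the number of special letters and then lexicographically. Inserting a given letter at a given position preserves this order. Let $\mathcal{L}$ be the set of least words of the nonzero elements of the spaces $J_n$. By Higman's Lemma \cite{Hi52} there is a finite $\mathcal{L}_0 \subseteq \mathcal{L}$ such that every word in $\mathcal{L}$ arises from one in $\mathcal{L}_0$ by inserting letters. Let $l$ exceed the lengths of the words in $\mathcal{L}_0$.

Consider a nonzero $v \in J_n \cap \langle V_t^l \rangle_X$. Its least word $w$ arises by insertions from a word in $\mathcal{L}_0$, which is the least word of some $v_0 \in J_{n_0}$. At least one inserted letter is special. So the same insertions turn $v_0$ into some $v' \in \langle V_1, \dots, V_t \rangle_X$ with least word $w$. In particular, $v' \in J_n \cap \langle V_t^l \rangle_X$. Subtracting a multiple of $v'$ from $v$ yields zero or raises the least word. After finitely many steps we obtain $v \in \langle V_1, \dots, V_t \rangle_X$.
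\end{proof}

The induction in the next proof is analogous to the Krull filtration studied for functors on vector spaces in \cite{Dj07}.

\begin{Proposition}\label{Prop : acyclic}
Every finitely generated functor is acyclic.
\end{Proposition}

\begin{proof}
For an equivalence relation $\pi$ on $Y$, let $V_\pi \subseteq \FF[Y]$ be the span of the differences $y - y'$ with $\langle y, y' \rangle \in \pi$. The spaces $I_\pi^k(X) \coloneqq \langle V_\pi^k \rangle_X$ form a subfunctor of $P_Y$. Indeed, $\sigma^*$ replaces a factor $y - y'$ at the position $x$ with $y^{\otimes Z} - (y')^{\otimes Z}$, where $Z = \sigma^{-1}(x)$. This is zero if $Z$ is empty and lies in $\langle V_\pi \rangle_Z$ otherwise.

Say that a functor has \emph{rank} $\leq r$ when it is a subquotient of a finite direct sum of functors $P_Y/I_\pi^k$ with $|Y/\pi| \leq r$. Every finitely generated functor has finite rank, as $I_\pi^1 = 0$ when $\pi$ is the identity. We argue by induction on $r$. Functors of rank $\leq 0$ vanish on nonempty sets, so they are direct sums of copies of $P_\emptyset$ and are acyclic.

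Let $r \geq 1$. A functor of rank $\leq r$ has a finite filtration each of whose factors is a subquotient $N_1/N_2$ of a single $Q = P_Y/I_\pi^k$ with $|Y/\pi| \leq r$. Moreover, $N_1/N_2$ is the kernel of the surjection $Q/N_2 \to Q/N_1$. It is therefore enough to treat a quotient $M$ of $Q$. By Theorem \ref{Thm : noetherian}, $M$ has a maximal acyclic subfunctor. Since acyclicity is preserved by extensions, we may factor it out and assume that $M$ has no nonzero acyclic subfunctor. By the inductive hypothesis,
\begin{equation}\label{Eq : no small}
M \text{ has no nonzero subfunctor of rank} \leq r - 1.
\end{equation}

For an equivalence relation $\rho$ on $X$, let $M(X, \rho)$ be the span of the images in $M(X)$ of the maps $u \colon X \to Y$ with $u^{-1}\pi = \rho$. These spaces add up to $M(X)$, are compatible with the maps $\sigma^*$, and vanish if $\rho$ has more than $r$ classes. Each such $u$ sends $V_\rho$ into $V_\pi$, whence
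\begin{equation}\label{Eq : kills}
\hat m \colon P_X \to M \text{ vanishes on } I_\rho^k \,\,\text{ for every } m \in M(X, \rho).
\end{equation}
By \eqref{Eq : no small} and \eqref{Eq : kills}, $M(X, \rho)$ also vanishes if $\rho$ has fewer than $r$ classes.

Next we show that the sum of the spaces $M(X, \rho)$ is direct. Suppose that $m_0 + \dots + m_s = 0$, where $s \geq 1$, $m_i \in M(X, \rho_i)$, and $\rho_0, \dots, \rho_s$ are distinct relations with $r$ classes each. By \eqref{Eq : kills}, the morphism $\hat m_0 = -\hat m_1 - \dots - \hat m_s$ vanishes both on $I_{\rho_0}^k$ and on $\bigcap_{i \geq 1} I_{\rho_i}^k$. For $i \geq 1$ the relation $\pi_i \coloneqq \rho_0 \vee \rho_i$ has fewer than $r$ classes, and $V_{\pi_i} = V_{\rho_0} + V_{\rho_i}$.

Apply Lemma \ref{Lem : AR} to the list consisting of $2k$ copies of each $V_{\pi_i}$, and expand the resulting tensors. We obtain $l$ such that every element of $\bigcap_{i \geq 1} I_{\pi_i}^l$ is a sum of pure tensors having, for each $i \geq 1$, at least $2k$ factors in $V_{\rho_0} \cup V_{\rho_i}$. Such a tensor lies in $I_{\rho_0}^k$ or in $\bigcap_{i \geq 1} I_{\rho_i}^k$. Consequently, $\hat m_0$ factors through $P_X / \bigcap_{i \geq 1} I_{\pi_i}^l$, which embeds into $\bigoplus_{i \geq 1} P_X / I_{\pi_i}^l$. Its image thus has rank $\leq r - 1$, and \eqref{Eq : no small} gives $m_0 = 0$.

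We have shown that $M$ is $r$-partition graded. Lastly, let $m \in M(X, \rho)$ and let $x_1, x_1', \dots, x_k, x_k'$ be distinct points with $\langle x_i, x_i' \rangle \in \rho$. Then $\Delta_{x_1,x_1'} \cdots \Delta_{x_k,x_k'} m = \hat m(\xi)$, where $\xi$ is the pure tensor with factor $x_i - x_i'$ at $x_i$ and factor $x$ at every other position $x$. This is zero by \eqref{Eq : kills}. Hence $M$ has finite order and Lemma \ref{Lem : partition} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm : width}]
A map of width $\leq c$ has at most $2^c$ values. So $M_c(X)$ does not change if we replace $M$ with the subfunctor $M'$ generated by the spaces $M(Y)$ with $|Y| \leq 2^c$. Replacing also $N$ with $N \cap M'$, we may assume that $M$ is finitely generated. By Proposition \ref{Prop : acyclic} we have $\Gamma_1(M/N) = 0$. Therefore $\Gamma N \to \Gamma M$ is injective, that is, $N^\infty \cap M^{\mathrm{b}} = N^{\mathrm{b}}$. If no $c'$ had the required property, we could place a counterexample for each $c'$ at a separate index of our sequence of frames, and zero at the other indices. The result would belong to $N^\infty \cap M^{\mathrm{b}}$ but not to $N^{\mathrm{b}}$.
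\end{proof}

\section{Few coordinates suffice}

In this section $\FF$ is a finite field, and congruence modularity is not assumed. Consider the functor
\[
E(X) \coloneqq \FF^{T(X)}, \qquad \sigma^* g \coloneqq g \circ \TT(\sigma).
\]
When $X$ is a frame, the \emph{width} of a function $T(X)^r \to \FF$ is its width in $E^{\otimes r}$. A vector-valued function has width $\leq c$ when all its components do.

Let $\CC$ be a finite algebra. We view $\FF^C$ as a module on which each basic translation $\tau$ acts by $h \mapsto h \circ \tau$. Given a composition factor $S$ of this module, write $b \sim_S b'$ when replacing a parameter $b$ with $b'$ in a basic translation never changes the operator induced on $S$. This is an equivalence relation on $C$ that depends only on the isomorphism type of $S$. Let $\kappa_S^{\CC}$ be the largest congruence contained in it.

If $\pi \colon \B \to \CC$ is a surjective homomorphism of finite algebras, then $h \mapsto h \circ \pi$ identifies $\FF^C$ with a submodule of $\FF^B$. Every composition factor $S$ of $\FF^C$ becomes one of $\FF^B$, and the relation $\sim_S$ on $B$ is the preimage of the relation $\sim_S$ on $C$. Consequently,
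\begin{equation}\label{Eq : pullback}
\kappa_S^{\B} = \pi^{-1}(\kappa_S^{\CC}).
\end{equation}

The congruences $\kappa_S^{\CC}$ turn a bound on degree into a bound on width:

\begin{Theorem}\label{Thm : few}
For every $d$ there is $c$, depending only on $\A$, $\FF$, and $d$, with the following property. Let $\langle X, \Psi \rangle$ be a nonempty frame and $\pi \colon \TT(X) \to \CC$ a surjective homomorphism. Suppose that $\{ x \in X : \pi(x) \in K \} \in \Psi$ for every composition factor $S$ of $\FF^C$ and every class $K$ of $\kappa_S^{\CC}$. If $h \in \FF^C$ and $h \circ \pi$ has degree $\leq d$, then $h \circ \pi$ has width $\leq c$.
\end{Theorem}

Recall that the \emph{socle series} of a module $H$ is given by $\mathrm{soc}^0 H = 0$ and by letting $\mathrm{soc}^{i+1} H / \mathrm{soc}^i H$ be the sum of the simple submodules of $H/\mathrm{soc}^i H$. The proof will be an induction along this series. The first lemma bounds its length, and the second supplies the inductive step.

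\begin{Lemma}\label{Lem : socle}
Let $\pi \colon \TT(X) \to \CC$ be a surjective homomorphism and $q \coloneqq a^d$. Then
\[
H \coloneqq \{ h \in \FF^C : h \circ \pi \text{ has degree} \leq d \}
\]
is a submodule of $\FF^C$ with $\mathrm{soc}^q H = H$. Every composition factor $S$ of $H$ satisfies $\dim S \leq q$ and $|C/\kappa_S^{\CC}| \leq q$.
\end{Lemma}

\begin{proof}
The space $\mathcal{P}$ of functions of degree $\leq d$ on $T(X)$ is the sum of the submodules $\FF^{T(X)/\eta}$, where $\eta$ ranges over the kernels of projections onto at most $d$ coordinates. Each of them has dimension $\leq q$, so $\mathrm{soc}^q \mathcal{P} = \mathcal{P}$. Under the identification above, $H$ is the submodule $\mathcal{P} \cap \FF^C$, whence $\mathrm{soc}^q H = H$. By the Jordan--H\"older Theorem, $S$ is isomorphic to a composition factor of some $\FF^{T(X)/\eta}$. Thus $\dim S \leq q$ and $\eta \subseteq \kappa_S^{\TT(X)}$. The remaining bound follows from \eqref{Eq : pullback}.
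\end{proof}

A \emph{coefficient system} consists of a finite $\D \in \VVV(\A)$, an integer $s \geq 1$, and maps $R_{f,j} \colon D^r \to \FF^{s \times s}$ for each operation symbol $f$, of arity $r$, and each $1 \leq j \leq r$. Let $\psi \colon X \to D$ be a map and $\bar\psi \colon \TT(X) \to \D$ the homomorphism extending it. For $u \colon T(X) \to \FF^s$ we define $\delta_{\psi,f} u \colon T(X)^r \to \FF^s$ by
\[
(\delta_{\psi,f} u)(t_1, \dots, t_r) \coloneqq u(f(t_1, \dots, t_r)) - \sum_{j=1}^r R_{f,j}(\bar\psi(t_1), \dots, \bar\psi(t_r)) \, u(t_j).
\]

\begin{Lemma}\label{Lem : coboundary}
For every coefficient system and every $c$ there is $c'$ such that the following holds in every frame: if $\psi$ and all the functions $\delta_{\psi,f} u$ have width $\leq c$, then $u$ has width $\leq c'$.
\end{Lemma}

\begin{proof}
Writing $r_f$ for the arity of $f$, consider the functors
\[
M(X) \coloneqq P_D(X) \otimes E(X)^s \,\,\text{ and }\,\, M'(X) \coloneqq P_D(X) \otimes \Big( \FF^X \oplus \bigoplus_f E(X)^{\otimes r_f} \Big)^s.
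\]
The rule
\[
\delta(\psi \otimes u) \coloneqq \psi \otimes \langle u{\upharpoonright}_X, \langle \delta_{\psi,f} u \rangle_f \rangle \qquad (\psi \in D^X)
\]
defines a morphism $\delta \colon M \to M'$, because each $\TT(\sigma)$ is a homomorphism and $\bar\psi \circ \TT(\sigma)$ extends $\psi \circ \sigma$. This morphism is injective. Indeed, if $u{\upharpoonright}_X$ and all the $\delta_{\psi,f} u$ vanish, then the zeros of $u$ form a subuniverse of $\TT(X)$ containing $X$.

Every member of $\FF^X$ is a combination of characteristic functions of singletons, and so has width $\leq 2$. Under our assumptions, $\delta(\psi \otimes u)$ therefore has width $\leq 2c + 2$ in $M'$. By Theorem \ref{Thm : width} it has width $\leq c'$ in the subfunctor $\delta[M]$, where $c'$ depends only on $c$ and the coefficient system. Since $\delta$ is injective, $\psi \otimes u$ has width $\leq c'$ in $M$. It remains to apply the morphism $M \to E^s$ given by $\psi \otimes u \mapsto u$.
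\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm : few}]
Take $H$ and $q$ as in Lemma \ref{Lem : socle}, and write $\kappa_S$ for $\kappa_S^{\CC}$. Let $H_0$ be the sum of the submodules $\FF^{C/\kappa_S}$ of $\FF^C$, where $S$ ranges over the composition factors of $H$. Put $H_i \coloneqq H_0 + \mathrm{soc}^i H$. We will find numbers $c_i$, depending only on $\A$, $\FF$, $d$, and $i$, such that $h \circ \pi$ has width $\leq c_i$ for each $h \in H_i$. This is enough because $H \subseteq H_q$.

For a composition factor $S$ of $H$, let $\psi_S \colon X \to C/\kappa_S$ send $x$ to $\pi(x)/\kappa_S$. It has at most $q$ fibers, all in $\Psi$, and hence width $\leq q$. If $h \in \FF^{C/\kappa_S}$, then $h \circ \pi$ factors through $\TT(\psi_S)$. So we can take $c_0 \coloneqq q$.

Suppose that $c_i$ has been found. The module $H_{i+1}/H_i$ is a quotient of $\mathrm{soc}^{i+1} H/\mathrm{soc}^i H$. It is thus a sum of simple submodules, each isomorphic to a composition factor of $H$. Let $S$ be one of them, and let $u \colon C \to \FF^s$ be a function whose components lie in $H_{i+1}$ and represent a basis of $S$. It suffices to bound the width of $u \circ \pi$.

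For each basic translation $\tau$ of $\CC$ there is a unique matrix $R_\tau$ such that the components of $u \circ \tau - R_\tau u$ lie in $H_i$. By the definition of $\kappa_S$, this matrix depends on the parameters of $\tau$ only through their $\kappa_S$-classes. We obtain a coefficient system over $\D \coloneqq \CC/\kappa_S$, in which $R_{f,j}$ gives the matrices of the translations in the $j$-th argument of $f$. Notice that $R_{f,j}$ does not depend on its $j$-th argument. For $f$ of arity $r$ put
\[
z_f(b_1, \dots, b_r) \coloneqq u(f(b_1, \dots, b_r)) - \sum_{j=1}^r R_{f,j}(b_1/\kappa_S, \dots, b_r/\kappa_S) \, u(b_j).
\]

Fix all the arguments except $b_j$. The difference between $u(f(b_1, \dots, b_r))$ and the $j$-th summand is a function of $b_j$ with components in $H_i$. Each of the other summands depends only on $b_j/\kappa_S$, so its components lie in $H_0 \subseteq H_i$. Hence every component of $z_f$ belongs to $H_i$ as a function of each argument separately. Applying a linear projection $\FF^C \to H_i$ in each argument, we see that it belongs to $H_i^{\otimes r}$. (For $r = 0$ it is a constant.)

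Now $\delta_{\psi_S,f}(u \circ \pi)$ is obtained from $z_f$ by composing with $\pi$ in each argument, so it has width $\leq r c_i$. Since $\psi_S$ has width $\leq q$, Lemma \ref{Lem : coboundary} bounds the width of $u \circ \pi$ in terms of $c_i$, $q$, and the coefficient system. The signature and the field are finite, and $|D|, s \leq q$. So only finitely many coefficient systems can arise, up to isomorphism. We let $c_{i+1}$ be the maximum of $c_i$ and the corresponding bounds.
\end{proof}

\section{Membership in polynomial time}

Algebras are given as inputs by their operation tables. The preceding sections yield our two main results.

\begin{Theorem}\label{Thm : main}
Let $\A$ be a finite algebra of finite signature such that $\VVV(\A)$ is congruence modular. There is a deterministic polynomial-time algorithm that, given a finite algebra $\B$, computes the least $\alpha \in \Con(\B)$ with $\B/\alpha \in \VVV(\A)$. In particular, the finite membership problem of $\VVV(\A)$ is in $\mathrm{P}$.
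\end{Theorem}

\begin{Theorem}\label{Thm : exponent}
Let $\A$ be a finite algebra of finite signature such that $\VVV(\A)$ is congruence modular. There is $k$ such that every member of $\VVV(\A)$ of finite size $n$ belongs to $\HHH\SSS(\A^{n^k})$.
\end{Theorem}

We use a theorem of R\'onyai \cite[Sec.\ 5]{Ro90}: for a fixed prime $p$, one can find a proper nonzero common invariant subspace of given square matrices over $\FF_p$, or determine that there is none, in deterministic polynomial time. Iterating this, one can compute a composition series.

Let $d \coloneqq (a+1)^a$, and fix $c \geq 1$ satisfying Theorem \ref{Thm : few} for $d$ and each of the fields $\FF_p$ with $p \leq a$. Put $Y \coloneqq \{0,1\}^c$ and $\D \coloneqq \TT(Y)$. These data depend only on $\A$. Given an $n$-element algebra $\B$, let $X$ be the set $B$ with an arbitrary linear order, and proceed as follows.

\begin{enumerate}[\normalfont (1)]
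\item For each prime $p \leq a$ compute a composition series of $\FF_p^B$ and the congruences $\kappa_S^{\B}$ of its factors. Let $\Psi$ consist of the classes of these congruences and the initial segments of $X$.

\item List the set $\Sigma$ of maps $X \to Y$ whose $c$ components are characteristic functions of members of $\Psi$.

\item For a term $t$ with variables in $X$, let $t^{\B}$ be its value in $\B$ under the identity assignment and $t^\sigma$ its value in $\D$ under the assignment $\sigma \in \Sigma$. For each prime $p \leq a$ compute a basis of the span $W_p$ of all the vectors
\[
v_t \coloneqq \langle t^{\B}, \langle t^\sigma : \sigma \in \Sigma \rangle \rangle \in \FF_p[B] \oplus \FF_p[D]^\Sigma.
\]

\item Return the relation
\[
\gamma \coloneqq \{ \langle b, b' \rangle \in B \times B : \langle b - b', 0 \rangle \in W_p \text{ for every prime } p \leq a \}.
\]
\end{enumerate}

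\begin{Lemma}\label{Lem : time}
This procedure can be carried out in polynomial time.
\end{Lemma}

\begin{proof}
There are polynomially many basic translations, so the composition series and the relations $\sim_S$ can be computed in polynomial time. To obtain $\kappa_S^{\B}$, start from $\sim_S$ and repeatedly delete the pairs that some basic translation sends outside the current relation. We have $|\Psi| \leq an^2 + n + 1$ and $|\Sigma| \leq |\Psi|^c$. In particular, the spaces in step (3) have polynomial dimension.

Extend the basic operations multilinearly to $\FF_p[B]$ and $\FF_p[D]$, and then componentwise to $\FF_p[B] \oplus \FF_p[D]^\Sigma$. The resulting operations are multilinear and satisfy
\[
f(v_{t_1}, \dots, v_{t_r}) = v_{f(t_1, \dots, t_r)}.
\]
Hence $W_p$ is the least subspace that contains the vectors $v_x$, for $x \in X$, and is closed under the operations. It can be computed as in the equivalence test for weighted tree automata (cf.\ \cite{Se90}). Start with a basis of the span of the $v_x$. Apply the operations to all the tuples from the current list, append a result that lies outside its span, and repeat until there is none. The number of rounds is bounded by the dimension, and the final span is closed by multilinearity. Step (4) is Gaussian elimination.
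\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm : main}]
By Lemma \ref{Lem : time} it suffices to prove that $\gamma = \alpha$.

The relation $\gamma$ is an equivalence because each $W_p$ is a subspace. If $\tau$ is the basic translation of $f$ with parameters $b_i$, then
\[
f(v_{b_1}, \dots, \langle b - b', 0 \rangle, \dots, v_{b_r}) = \langle \tau(b) - \tau(b'), 0 \rangle.
\]
So $\gamma$ is a congruence. If $s \approx t$ is an equation with variables in $X$ that holds in $\A$, then it holds in $\D$, and $v_s - v_t = \langle s^{\B} - t^{\B}, 0 \rangle$. Thus $\langle s^{\B}, t^{\B} \rangle \in \gamma$. As $X = B$, every evaluation in $\B$ of an equation of $\A$ has this form. Hence $\B/\gamma \in \VVV(\A)$, that is, $\alpha \subseteq \gamma$.

For the other inclusion, suppose that $\langle b, b' \rangle \notin \alpha$. Let $\CC \coloneqq \B/\alpha$, and let $\pi \colon \TT(X) \to \CC$ be the surjective homomorphism with $\pi(x) = x/\alpha$. By Theorem \ref{Thm : degree}, applied to $\TT(X)$ and $\Ker(\pi)$, there are a prime $p \leq a$ and $h \colon C \to \FF_p$ such that $h \circ \pi$ has degree $\leq d$ and $h(b/\alpha) \neq h(b'/\alpha)$. By the Jordan--H\"older Theorem and \eqref{Eq : pullback}, applied to the quotient map $\B \to \CC$, the frame $\langle X, \Psi \rangle$ satisfies the hypothesis of Theorem \ref{Thm : few}. So $h \circ \pi$ has width $\leq c$.

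Every map of width $\leq c$ on $X$ factors through a member of $\Sigma$. Therefore there are functions $g_\sigma \colon D \to \FF_p$ such that $h \circ \pi = \sum_{\sigma \in \Sigma} g_\sigma \circ \TT(\sigma)$. In other words,
\[
h(t^{\B}/\alpha) - \sum_{\sigma \in \Sigma} g_\sigma(t^\sigma) = 0 \quad \text{for every term } t.
\]
The left hand side is the value at $v_t$ of a linear functional on $\FF_p[B] \oplus \FF_p[D]^\Sigma$. This functional vanishes on $W_p$, while its value at $\langle b - b', 0 \rangle$ is $h(b/\alpha) - h(b'/\alpha) \neq 0$. We conclude that $\langle b, b' \rangle \notin \gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm : exponent}]
Let $\B \in \VVV(\A)$ have size $n$; we may assume that $n \geq 2$. By the previous proof, $\gamma$ is the identity relation. If $s^\sigma = t^\sigma$ for every $\sigma \in \Sigma$, then $\langle s^{\B}, t^{\B} \rangle \in \gamma$, and so $s^{\B} = t^{\B}$. Thus the rule $\langle t^\sigma : \sigma \in \Sigma \rangle \mapsto t^{\B}$ defines a homomorphism from a subalgebra of $\D^\Sigma$ onto $\B$. The algebra $\D^\Sigma$ embeds into $\A^m$ for every
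\[
m \geq a^{2^c} (an^2 + n + 1)^c,
\]
and the right hand side is at most $n^k$ for some $k$ independent of $n \geq 2$.
\end{proof}

\begin{Example}
Varieties with a Maltsev term are congruence permutable, and hence congruence modular \cite[Thms.\ II.5.10 \& II.12.2]{BuSa81}. Theorems \ref{Thm : main} and \ref{Thm : exponent} therefore hold for every expansion of a finite group or quasigroup by finitely many operations. This includes all finite loops, near-rings, nonassociative rings, and pointed groups. \qed
\end{Example}

\begin{Remark}
Unless $\mathrm{P} = \mathrm{NP}$, congruence modularity cannot be weakened in Theorem \ref{Thm : main} to the existence of a Taylor term, nor replaced by congruence meet semidistributivity. Indeed, the algebras with an NP-complete membership problem constructed in \cite{Sz02} have a semilattice operation, and so their varieties have both properties.

Notice also that the degree of the polynomial in Theorem \ref{Thm : main} depends on $\A$. The constant $c$ comes from noetherianity arguments, and the proof gives no explicit bound for it in terms of $\A$. \qed
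\end{Remark}

\end{document}
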